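\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[A short proof of the Cassels--Swinnerton-Dyer conjecture]
{A short proof of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Schreieder, building on work of Coray, Ma and Voisin, recently proved that a cubic surface with a point of degree coprime to $3$ has a rational point.
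We give a short proof that assumes none of these results and treats all fields and all cubic surfaces, smooth or not, at once.
It is a descent on the degrees of curves in the surface, and its tools are Euler characteristics and Serre duality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

By a theorem of Springer \cite{springer}, a quadric without rational points does not acquire one over an extension of odd degree.
The conjecture of Cassels and Swinnerton-Dyer predicts the same for cubics and extensions of degree coprime to $3$.
For plane cubics this goes back to Poincar\'e, see \cite[Proposition~2.3]{coray}.

For surfaces over perfect fields, Coray \cite{coray} settled the singular case and showed that in the smooth case the least degree coprime to $3$ of a closed point can only be $1$, $4$ or $10$.
Colliot-Th\'el\`ene \cite{CT} simplified this argument in characteristic zero, and Ma \cite{ma} extended the reduction to imperfect fields.
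Voisin \cite{voisin} then excluded degree $10$ in characteristic zero.
Finally, Alexeev and Schreieder \cite{AS} excluded degree $4$ and obtained the following theorem.

\begin{theorem}[Alexeev--Schreieder]\label{thm:main}
Let $k$ be any field and let $X\subset\PP^3_k$ be defined by a nonzero cubic form $F$.
Then $X(k)\neq\varnothing$ if and only if $X(L)\neq\varnothing$ for some finite extension $L/k$ of degree coprime to $3$.
\end{theorem}

Their proof combines the case of degree $4$ with the theorems of Coray and Voisin, lifts from positive characteristic by means of Hilbert schemes, and treats singular surfaces by smoothing them over $k((t))$.
In this paper we prove Theorem~\ref{thm:main} directly.
The surface and the field stay fixed, nothing is put in general position, and no smoothness or separability is needed.

The \emph{index} of a curve is the greatest common divisor of the degrees of its closed points.
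Instead of a point of least degree coprime to $3$, we consider an integral curve of least degree among those whose index is coprime to $3$.
This choice forces the other curves that arise in the argument to be integral, and it leads to the main new step.

\begin{theorem}\label{thm:descent}
Let $X$ be as in Theorem~\ref{thm:main}.
Suppose that $X$ has a closed point of degree coprime to $3$ but no rational point.
Then $X$ contains an integral curve of degree $6$ whose index is coprime to $3$.
\end{theorem}

We prove this in Section~\ref{sec:descent}.
A sheaf on the minimal curve, with Euler characteristic coprime to $3$, is written as the quotient of a sheaf $E$ of rank $r$ on $X$ by $r$ sections.
By minimality, the quotient of $E$ by \emph{any} $r$ independent sections is supported on an integral curve of the same degree.
If that degree exceeds $6$, a dimension count gives a quotient whose support contains a plane section, which is absurd.

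A curve as in Theorem~\ref{thm:descent} carries a point of degree $4$.
In Section~\ref{sec:four} we double this point to a subscheme of degree $8$ lying on three independent quadrics, as in \cite{AS}.
Serre duality on the curve cut out by one of the quadrics then gives an effective zero-cycle of degree $2$, and hence a rational point.

\begin{remark}\label{rem:credit}
Several ingredients come from earlier work.
The subscheme of degree $8$ and its construction (Lemma~\ref{lem:Z}) are due to Alexeev and Schreieder \cite[\S4.4]{AS}; what is new in Section~\ref{sec:four} is the duality argument, which replaces the study of base loci in \cite[\S\S4.1--4.3]{AS}.
Applying Riemann--Roch to curves on $X$ is Coray's method.
The extension $E$ is of Lazarsfeld--Mukai type \cite{lazarsfeld}, and Voisin \cite{voisin} brought to this problem the idea of forming an extension, of rank two in her case, and changing its section.
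The use of Euler characteristics to control the index is in the spirit of Esnault, Levine and Wittenberg \cite{ELW}.
\end{remark}

\section{Preliminaries and curves of small degree}\label{sec:preliminaries}

From now on $k$ is an arbitrary field, $X=\{F=0\}\subset\PP^3_k$ is a cubic surface, and
\[
 X(k)=\varnothing .
\]
All degrees, dimensions and Euler characteristics are taken over $k$.
Integral schemes need not be geometrically integral, and all sheaves are coherent.
A sheaf $T$ with finite support defines an effective zero-cycle of degree $\chi(T)$.

A linear form in at least two variables has a nontrivial zero.
Hence $F$ and its restriction to any plane are irreducible, so $X$ and all its plane sections are integral.
Writing $\OO=\OO_X$, we have
\begin{equation}\label{eq:cohomology}
 H^0(\OO)=k,\qquad H^1(\OO)=0,\qquad \chi(\OO(t))-\chi(\OO(t-1))=3t .
\end{equation}

We use Serre duality in the following form.
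If $Y\subset\PP^3_k$ is a complete intersection of dimension $n$ and $G$ is a sheaf on $Y$, then
\[
 \dim\Ext^j_Y(G,\omega_Y)=h^{n-j}(G);
\]
see \cite[III.7.6 and III.7.11]{hartshorne}, and note that both sides are unchanged by extending $k$.
Here $\omega_Y$ is $\OO_Y(-1)$, $\OO_Y$ or $\OO_Y(1)$ according as $Y$ is $X$, a plane section or a quadric section of $X$.
We also use that the dualizing sheaf of an integral projective curve $D$ is torsion-free of rank one, with $\chi(\omega_D)=-\chi(\OO_D)$.
(Both facts are visible from $\pi_*\omega_D=(\pi_*\OO_D)^\vee\otimes\OO_{\PP^1}(-2)$ for a finite map $\pi\colon D\to\PP^1_k$.)

The first lemma is the classical secant construction.

\begin{lemma}\label{lem:secant}
The surface $X$ has no effective zero-cycle of degree $1$ or $2$.
\end{lemma}
\begin{proof}
We must exclude a closed point $P$ of degree $2$.
Two independent linear forms vanish at $P$, so $P$ lies on a line.
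The restriction of $F$ to this line is a multiple of the quadratic form defining $P$.
It is therefore zero or has a linear factor, and in both cases $X(k)\neq\varnothing$.
\end{proof}

Call an integral curve $D\subset X$ \emph{admissible} if its index is coprime to $3$, and put
\[
 \Sigma(D)=\{\chi(G)\mid G\text{ is a torsion-free sheaf of rank one on }D\}\subset\ZZ .
\]

\begin{lemma}\label{lem:sigma}
Let $D\subset X$ be an integral curve of degree $d$ and index $i$.
\begin{enumerate}
\item\label{item:coset} We have $i\mid d$ and $\Sigma(D)=\chi(\OO_D)+i\ZZ=-\Sigma(D)$.
\item\label{item:admissible} We have $i\mid 2c$ for all $c\in\Sigma(D)$. The curve $D$ is admissible if and only if $\Sigma(D)$ contains an integer coprime to $3$.
\item\label{item:effective} If $e\in i\ZZ$ and $\chi(\OO_D)+e>0$, then $D$ has an effective zero-cycle of degree $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
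A plane not containing $D$ cuts out a zero-cycle of degree $d$, so $i\mid d$.
Let $G$ be torsion-free of rank one on $D$.
For $t\gg0$ there is an injection $\OO_D(-t)\to G$, and its cokernel has finite support.
Hence $\chi(G)\equiv\chi(\OO_D)\pmod i$.
Conversely, $\chi(G(\pm1))=\chi(G)\pm d$, and for each closed point $P\in D$ the kernel of a surjection $G\to\kappa(P)$ has Euler characteristic $\chi(G)-\deg P$.
The integers $\pm d$ and $-\deg P$ generate $i\ZZ$ as a semigroup, so $\Sigma(D)=\chi(\OO_D)+i\ZZ$.
This coset contains $\chi(\omega_D)=-\chi(\OO_D)$ and is therefore stable under negation.
This proves \eqref{item:coset}, and \eqref{item:admissible} follows.

For \eqref{item:effective}, choose $G$ with $\chi(G)=\chi(\OO_D)+e>0$.
It has a nonzero section $\OO_D\to G$, whose cokernel has finite support and Euler characteristic $e$.
\end{proof}

The next lemma is a familiar bound on the arithmetic genus.

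\begin{lemma}\label{lem:genus}
If a closed subscheme $Y\subset X$ has Hilbert polynomial $3nt+c$ for an integer $n\geq0$, then $c\geq-3n(n-1)/2$.
\end{lemma}
\begin{proof}
We use induction on $n$.
If $H^1(\OO_Y)=0$, for instance if $n=0$, then $c\geq0$.
Otherwise $H^2(\cI_Y)\neq0$, because $H^1(\OO)=0$.
Duality gives a nonzero map $\cI_Y(1)\to\OO$, which is injective since $X$ is integral.
By \eqref{eq:cohomology}, its image defines a subscheme with Hilbert polynomial $3(n-1)(t+1)+c$.
Thus $3(n-1)+c\geq-3(n-1)(n-2)/2$, which is the claim.
\end{proof}

\begin{corollary}\label{cor:small}
The degree of an admissible curve is a multiple of $3$ and is at least $6$.
An admissible curve of degree $6$ has a closed point of degree $4$.
\end{corollary}
\begin{proof}
An admissible curve $D$ of degree $3$ would have index $1$, and $\chi(\OO_D)\geq0$ by Lemma~\ref{lem:genus}.
Lemma~\ref{lem:sigma}\eqref{item:effective} with $e=1$ would then give a rational point.
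So there is no such curve, and in particular plane sections of $X$ have index $3$.
An integral curve of degree $d$ cuts out a zero-cycle of degree $d$ on some plane section, hence $3\mid d$.

If $D$ is admissible of degree $6$, then its index divides $2$, and $\chi(\OO_D)\geq-3$ by Lemma~\ref{lem:genus}.
Lemma~\ref{lem:sigma}\eqref{item:effective} gives an effective zero-cycle of degree $4$, which is a single closed point by Lemma~\ref{lem:secant}.
\end{proof}

\section{The descent argument: changing sections}\label{sec:descent}

In this section we prove Theorem~\ref{thm:descent}.
Suppose that $X$ has a closed point of degree coprime to $3$.
Any integral curve on $X$ through this point is admissible, so we may define
\[
 \delta=\text{the least degree of an admissible curve on }X .
\]

\subsection{Minimal sheaves}

Call a sheaf $G$ on $X$ \emph{minimal} if it has no nonzero subsheaf with finite support and its Hilbert polynomial is $\delta t+c$ with $3\nmid c$.

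\begin{lemma}\label{lem:minimal}
A minimal sheaf is a torsion-free sheaf of rank one on an integral curve of degree $\delta$.
\end{lemma}
\begin{proof}
Let $G$ be minimal and let $D$ be a reduced irreducible component of its support.
Then $G|_D$ has positive rank, so it has a torsion-free quotient of rank one.
The kernel of the map from $G$ to this quotient again has no nonzero subsheaf with finite support, and its Hilbert polynomial has a smaller coefficient of $t$.
Repeating this, we filter $G$ so that each graded piece $G_j$ is torsion-free of rank one on an integral curve $D_j$.
We have
\[
 \sum_j\deg D_j=\delta\qquad\text{and}\qquad\sum_j\chi(G_j)=\chi(G)\not\equiv0\pmod 3 .
\]
Some $\chi(G_j)$ is coprime to $3$, and then $D_j$ is admissible by Lemma~\ref{lem:sigma}\eqref{item:admissible}.
Hence $\deg D_j\geq\delta$, and $G_j$ is the only graded piece.
\end{proof}

The following lemma takes the place of general position arguments.

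\begin{lemma}\label{lem:exchange}
Let $r\geq1$ and let
\begin{equation}\label{eq:extension}
 0\longrightarrow\OO^{\oplus r}\longrightarrow E\longrightarrow G\longrightarrow0
\end{equation}
be an exact sequence on $X$ with $G$ minimal and $\Hom(E,\OO)=0$.
Then $E$ is torsion-free, and any $k$-linearly independent sections $s_1,\dots,s_r\in H^0(E)$ define an injection $\OO^{\oplus r}\to E$ with minimal cokernel.
\end{lemma}
\begin{proof}
By duality,
\begin{equation}\label{eq:split}
 \Ext^1(T,\OO)=0\qquad\text{for every sheaf $T$ with finite support.}
\end{equation}
The torsion subsheaf $E_{\mathrm{tors}}$ injects into $G$.
If it is nonzero, then $T=G/E_{\mathrm{tors}}$ has finite support by Lemma~\ref{lem:minimal}.
Then $E/E_{\mathrm{tors}}\cong\OO^{\oplus r}\oplus T$ by \eqref{eq:split}, contrary to $\Hom(E,\OO)=0$.
So $E$ is torsion-free.

It follows that $s_1$ is nonzero at the generic point of $X$.
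We complete it to a basis of the generic fiber of $E$ by $r-1$ of the sections in \eqref{eq:extension}.
This gives a new injection $\OO^{\oplus r}\to E$, whose cokernel $G_1$ has the same Hilbert polynomial as $G$.
If $T\subset G_1$ has finite support, its preimage in $E$ is isomorphic to $\OO^{\oplus r}\oplus T$ by \eqref{eq:split}, so $T=0$.
Thus $G_1$ is minimal, which settles the case $r=1$.

For $r>1$, the sheaf $E_1=E/\OO s_1$ is an extension of $G_1$ by $\OO^{\oplus(r-1)}$ with $\Hom(E_1,\OO)=0$.
Since $H^0(\OO)=k$, the images of $s_2,\dots,s_r$ in $H^0(E_1)$ are linearly independent.
We conclude by induction on $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Corollary~\ref{cor:small}, it suffices to derive a contradiction from $\delta\geq9$.
Let $D$ be an admissible curve of degree $\delta$.

We first find positive integers $r$ and $m$ with
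\begin{equation}\label{eq:numerics}
 r\in\Sigma(D),\qquad 3\nmid r,\qquad 3m+r\leq\delta<3mr .
\end{equation}
By Lemma~\ref{lem:sigma}, the set $\Sigma(D)$ contains an integer $r$ coprime to $3$ and is stable under negation and under translation by $\pm\delta$.
As $3\mid\delta$, we may assume that $1\leq r\leq\delta/2$.
If $r=1$, then the index of $D$ divides $2$, and we take $r=5$ instead.
In either case $2\leq r\leq\delta-3$.
Put $m=\lfloor(\delta-r)/3\rfloor\geq1$.
Then $3m+r\leq\delta\leq3m+r+2$, so
\[
 3mr-\delta\geq(3m-1)(r-1)-3 .
\]
The right side is positive unless $(m,r)=(1,2)$, which would give $\delta\leq7$.
This proves \eqref{eq:numerics}.

Since $\delta-r\in\Sigma(D)$, there is a torsion-free sheaf $G$ of rank one on $D$ with $\chi(G)=\delta-r$.
It is minimal, and duality on $X$ gives
\[
 \dim\Ext^1(G,\OO)=h^1(G(-1))\geq-\chi(G(-1))=r .
\]
Choose $r$ linearly independent classes in $\Ext^1(G,\OO)$ and form the corresponding extension \eqref{eq:extension}.
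The connecting map $\Hom(\OO^{\oplus r},\OO)\to\Ext^1(G,\OO)$ is injective and $\Hom(G,\OO)=0$.
Hence $\Hom(E,\OO)=0$, and Lemma~\ref{lem:exchange} applies to $E$.
Moreover, $H^1(\OO)=0$ gives
\[
 h^0(E)=r+h^0(G)\geq\delta .
\]

Let $C$ be any plane section of $X$.
Since $E$ is torsion-free, \eqref{eq:cohomology} and \eqref{eq:numerics} yield
\[
 \chi(E|_C(-m))=\chi(E(-m))-\chi(E(-m-1))=\delta-3mr<0 .
\]
Thus $H^1(E|_C(-m))\neq0$, and duality on $C$ provides a nonzero map
\[
 \varphi\colon E\longrightarrow\OO_C(m).
\]
As $h^0(\OO_C(m))=3m\leq\delta-r$, there are $r$ linearly independent sections of $E$ that are killed by $\varphi$.
Let $G'$ be the quotient of $E$ by these sections.
By Lemmas~\ref{lem:exchange} and~\ref{lem:minimal}, the support of $G'$ is an integral curve of degree $\delta$.
On the other hand, $\varphi$ induces a nonzero map $G'\to\OO_C(m)$, so this support contains the integral curve $C$.
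Hence $\delta=3$, a contradiction.
\end{proof}

\section{The degree-four argument: duality on a quadric section}\label{sec:four}

We keep the assumption $X(k)=\varnothing$ and prove the following statement, from which Theorem~\ref{thm:main} will follow.

\begin{theorem}\label{thm:four}
The surface $X$ has no closed point of degree $4$.
\end{theorem}

We begin with the construction of \cite[\S4.4]{AS}, proved here in a form that allows singular surfaces and inseparable points.

\begin{lemma}\label{lem:Z}
Let $P\in X$ be a closed point of degree $4$.
There is a subscheme $Z\subset X$ of degree $8$, supported at $P$, with $h^0(X,\cI_Z(2))\geq3$.
\end{lemma}
\begin{proof}
Put $K=\kappa(P)$ and $W=(\cI_P/\cI_P^2)(2)$.
The local ring $\OO_{X,P}$ has dimension $2$, so $\dim_KW\geq2$ and $\dim_kW\geq8$.
Since $h^0(\OO(2))=10$, there is a subspace $V\subset H^0(\cI_P(2))$ of dimension $6$.
Choose a nonzero $k$-linear form $\lambda\colon W\to k$ that vanishes on the image of $V$, and set
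\[
 W_0=\{w\in W\mid\lambda(aw)=0\text{ for all }a\in K\}.
\]
This is a proper $K$-subspace of $W$ defined by four $k$-linear equations, so $\dim_kW/W_0=4$.
It corresponds to an ideal $\cI_P^2\subset\cI_Z\subset\cI_P$, and $Z$ has degree $8$.
The map $V\to W/W_0$ has rank at most $3$, because $\lambda$ induces a nonzero form on the target that kills the image.
Its kernel thus has dimension at least $3$, and it lies in $H^0(\cI_Z(2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $P$ is such a point, and take $Z$ as in Lemma~\ref{lem:Z}.
Let $D\subset X$ be the zero scheme of a nonzero section $Q\in H^0(\cI_Z(2))$.
It is a complete intersection curve of degree $6$ with
\[
 \chi(\OO_D(t))=6t-3\qquad\text{and}\qquad\omega_D=\OO_D(1).
\]
A reduced irreducible component of $D$ through $P$ is admissible, so it has degree at least $6$ by Corollary~\ref{cor:small}.
Hence $D$ is irreducible and generically reduced.
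As a complete intersection it has no embedded points, so it is integral.

Let $G\subset\OO_D(2)$ be the subsheaf of sections vanishing on $Z$.
Then $\chi(G)=9-8=1$.
But $h^0(G)\geq2$, since the restriction map $H^0(\cI_Z(2))\to H^0(G)$ has kernel $kQ$.
Thus $H^1(G)\neq0$, and duality on $D$ gives a nonzero map $G\to\OO_D(1)$.
Both sheaves are torsion-free of rank one, so the map is injective, and its cokernel has finite support and Euler characteristic $3-1=2$.
This contradicts Lemma~\ref{lem:secant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X(k)\neq\varnothing$, take $L=k$.
Conversely, a point of $X(L)$ gives a closed point of $X$ whose degree divides $[L:k]$ and is therefore coprime to $3$.
Suppose that $X(k)=\varnothing$.
Then $X$ contains an admissible curve of degree $6$ by Theorem~\ref{thm:descent}, and hence a closed point of degree $4$ by Corollary~\ref{cor:small}.
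This contradicts Theorem~\ref{thm:four}.
\end{proof}

\end{document}
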